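# Limits on memory, and optimal error-correcting circuits, in singularly perturbed stochastic chemical reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A well-mixed reaction network with $N$ molecules can store information, such as the epigenetic state of a gene, although each molecule changes state spontaneously at a small rate $\varepsilon$. A majority vote among the molecules would suggest a lifetime near $\varepsilon^{-N/2}$. We prove that no mass-action network with fixed rate constants comes close. If errors can turn any species into any other, every such network forgets its initial state within time $C^N\varepsilon^{-p}$, where $C$ and $p$ depend on neither $N$ nor $\varepsilon$. For arbitrary rate constants, the memory exponent per molecule is bounded in terms of the *second largest* gap between the logarithms of the rate constants. This law is sharp. For every $c<1/2$ we construct a bimolecular network with three time scales whose memory lasts at least $\varepsilon^{-cN}$, and we show that $1/2$ cannot be exceeded. Three time scales and three species are both necessary for such error correction. We also compute the leading term of the time to memory loss of the histone modification circuit in closed form for every $N$, when the two marks are recruited at equal rates.

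## 1 Introduction

### 1.1 Background

Cells keep long-lived records in unreliable molecules. A gene stays active or repressed because marked nucleosomes restore the marks that their neighbours lose [7, 10]. Bruno, Campos, Fu, Del Vecchio and Williams [6] studied such circuits as singularly perturbed Markov chains. For a fixed number $N$ of nucleosomes, the time to memory loss has a pole in the basal erasure rate $\varepsilon$. The pole has order one with histone modifications alone. With DNA methylation, it has order two for the repressed state.

How far can a better circuit push this order? If the $N$ nucleosomes acted as an error-correcting code, the order would be proportional to $N$. The same question arises when $\varepsilon$ is fixed and $N$ is large. Lifetimes then grow like $e^{cN}$, and one asks whether more reliable molecules make $c$ arbitrarily large. Bialek [5] raised the problem of limits on the stability of a switch that hold regardless of kinetic details. He treated one slow species in a diffusion approximation and left the multidimensional problem open.

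### 1.2 Focus of our work

We answer these questions for well-mixed networks that conserve the number of molecules. The bounds hold for all $N$ and $\varepsilon$ at once, so they cover both orders of limits.

1. **Two time scales never correct errors** (Theorem 4.1). Suppose that any species can turn into any other at rate $\varepsilon$, and that every other rate constant is of order $1$ or $O(\varepsilon)$. Then memory is lost within time $C^N\varepsilon^{-p}$. The number of species and the molecularity are arbitrary. No reversibility, monotonicity or property of the deterministic dynamics is assumed.
2. **The second gap governs memory** (Corollary 4.2). For arbitrary rate constants, one separation of time scales contributes only a fixed power to the lifetime. An unbounded exponent per molecule requires a second separation.
3. **Three time scales suffice, up to the optimal rate** (Theorem 4.3 and Corollary 4.3). Fast joint erasure and slow writing give lifetimes $\varepsilon^{-cN}$ for any $c<1/2$.
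4. **The chromatin circuits obey the limit** (Section 5). All four circuits of [6] satisfy the bound $C^N\varepsilon^{-p}$. For the histone circuit we find the leading coefficient for every $N$.

### 1.3 Related work

The algorithms of Hassin and Haviv [13] and of [6] find the order of a pole for one given finite chain. They give no bound that is uniform in $N$. Peng, Deng, Zou and Li [18] study how the lifetime of a committed class scales with the rate of reverse reactions. In the opposite regime, large deviation theory [1, 2] expresses the exponent through a variational problem at fixed rate constants. Exponential lifetimes for particular switches were found in [15, 22]. We know of no earlier bound for general networks that separates the dependence on $N$ from the dependence on $\varepsilon$.

Our errors are similar to the leaks of Alistarh et al. [3], who solve a detection problem in their presence. Tanabe [20] studies the thermodynamic cost of repair in memories built from linear codes. Cellular automata can store a bit indefinitely under noise [12, 21], but they rely on spatial structure, which is absent here.

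Several ingredients are known. With a reserve of every species, reachability reduces to a linear equation; this is classical for Petri nets [16]. Leaving the boundary along a line at finite cost per molecule is a standard device in large deviation theory [1].

Our three-species circuit is the "Double-B" variant [9] of approximate majority [4], with new choices of rates. Joint erasure that conserves a difference underlies exact majority protocols [11], and our multistep version uses kinetic proofreading [14]. The exact formula of Section 5.2 extends the error probability of Perron, Vasudevan and Vojnović [19] to biased erasure and basal writing. Incomplete beta functions also appear in bounds for a related protocol [8].

### 1.4 Outline of the paper

Section 2 introduces two small circuits, and Section 3 gives the general setting. Section 4 states the main results, and Section 5 applies them to chromatin. The longer proofs are in the Supplementary Information (SI).

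### 1.5 Preliminaries and notation

We write $e_i$ for the unit vectors of $\mathbb R^d$, $|x|=\sum_i x_i$ for $x\in\mathbb Z_+^d$, and $(u)_k=u(u-1)\cdots(u-k+1)$. A vector is *supported on* $F$ if its coordinates outside $F$ vanish. The space of vectors supported on $F$ whose coordinates sum to zero is $H_F$. We often use
$$k!/a^k\ge e^{-a}\qquad(a>0,\ k\in\mathbb Z_+).\tag{1.1}$$

## 2 Motivating Example: Two Ways to Erase a Mark

Each of $N$ nucleosomes is active ($\mathrm A$), unmodified ($\mathrm U$) or repressed ($\mathrm R$). Let $\mathsf a$ and $\mathsf r$ be the states in which all are active and all are repressed.

### 2.1 Catalytic erasure

In the 2D model of [6, Section 2.2], each mark writes itself onto unmodified nucleosomes and catalyses the erasure of the other mark. Let $x_1,x_2,u$ count $\mathrm R,\mathrm A,\mathrm U$. We take the two recruited writing constants equal and choose the unit of time accordingly. The rates are then
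$$\begin{aligned}\mathrm U\to\mathrm R&:\ u(\alpha+x_1/N),&\qquad \mathrm R\to\mathrm U&:\ \mu x_1(b\varepsilon+\nu x_2/N),\\ \mathrm U\to\mathrm A&:\ u(\beta+x_2/N),&\qquad \mathrm A\to\mathrm U&:\ x_2(\varepsilon+\nu x_1/N),\end{aligned}\tag{2.1}$$
with $\alpha,\beta,\mu,\nu,b>0$. The parameter $\nu$ compares the speeds of erasure and writing. We will see that, to leading order in $\varepsilon$, the time to memory loss does not depend on $\nu$. In the bistable range, the weaker of the two memories lasts at most about $2^N/\varepsilon$.

### 2.2 Joint erasure

Now let opposite marks erase each other in a single event:
$$\mathrm R+\mathrm A\xrightarrow{\,1\,}2\mathrm U,\qquad \mathrm R+\mathrm U\xrightarrow{\,\delta\,}2\mathrm R,\qquad \mathrm A+\mathrm U\xrightarrow{\,\delta\,}2\mathrm A.\tag{2.2}$$
In addition, any nucleosome changes to any other state at rate $\varepsilon$.

Apart from the spontaneous terms and the unit of time, (2.2) has the same deterministic rate equations as (2.1) with $\mu=1$ and $\nu=1/\delta$. Its memory is very different. If $\delta$ is fixed, or if $\delta=O(\varepsilon)$, the pole order is bounded in $N$. If $\delta=\varepsilon^{1/3}$, the order is at least $N/3$.

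## 3 Basic Setup and Definitions

### 3.1 Reaction networks with errors

A *network* consists of species $\mathscr S=\{1,\dots,d\}$, with $d\ge2$, and a finite list $\mathscr R$ of reactions $y_r\to y'_r$. Here $y_r\ne y_r'$ are vectors in $\mathbb Z_+^d$ with $|y_r|=|y'_r|=n_r\ge1$. Put $\zeta_r=y_r'-y_r$, and let $n\ge1$ be an upper bound for the $n_r$.

The state space is $\mathcal X_N=\{x\in\mathbb Z_+^d:|x|=N\}$. Reaction $r$ has a rate constant $\kappa_r>0$ and moves $x$ to $x+\zeta_r$ at the mass-action rate
$$\lambda_r(x)=\kappa_rN^{1-n_r}\prod_{i}(x_i)_{y_{r,i}}\le\kappa_rN.\tag{3.1}$$
This is the usual scaling at fixed total concentration.

*Errors* are additional reactions $i\to j$ with rate constant $\varepsilon>0$, one for each edge of a strongly connected directed graph on $\mathscr S$. If a spontaneous conversion is faster than $\varepsilon$, its surplus is listed in $\mathscr R$. The errors are *complete* if every ordered pair $i\ne j$ is an edge.

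Let $X$ be the resulting irreducible Markov chain and $P_t$ its transition function. Put
$$\kappa=\max\{\varepsilon,\max_r\kappa_r\},\qquad B=|\mathscr R|+d^2 .$$
The total jump rate is at most $B\kappa N$.

A *read–write circuit* is a network all of whose reactions have the form $i\to j$ or $i+c\to j+c$. The circuits of [6] are of this kind.

### 3.2 Memory time

Let $h_{x,y}$ be the mean first passage time from $x$ to $y$. Define
$$\bar d(t)=\max_{x,y}\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\rm TV},\qquad \mathcal T=\inf\{t:\bar d(t)\le1/2\}.$$
We call $\mathcal T$ the *memory time*. Since $\bar d$ is submultiplicative, $\bar d(k\mathcal T)\le2^{-k}$. An upper bound on $\mathcal T$ therefore applies to every way of encoding information in the state and reading it out.

### 3.3 Fast and slow reactions

A *splitting with spread* $\rho\ge1$ is a partition of $\mathscr R$ into a set $\mathscr F$ of fast reactions and a set of slow reactions, either of which may be empty, such that
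$$\kappa_r\ge\kappa/\rho\quad(r\in\mathscr F),\qquad\qquad \kappa_r\le\rho\varepsilon\quad(r\notin\mathscr F).\tag{3.2}$$
The ratio $\kappa/\varepsilon$ is unrestricted.

For a nonempty $F\subseteq\mathscr S$, let $\mathscr F_F$ consist of the fast reactions whose reactants all lie in $F$. We call $F$ *closed* if the products of these reactions also lie in $F$. We call $F$ *spanned* if it is closed and every vector of $H_F$ is a nonnegative combination of the $\zeta_r$, $r\in\mathscr F_F$. A closed singleton is spanned.

## 4 Main Results

### 4.1 Upper bounds on memory

#### 4.1.1 Two time scales

**Theorem 4.1.** *For every network there are constants $C$ and $p\ge1$, depending only on $(\mathscr S,\mathscr R)$, with the following property. Suppose the errors are complete. For all $N\ge1$, all $\varepsilon>0$, all rate constants and every splitting with spread $\rho$, there is a state $z\in\mathcal X_N$ such that*
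$$\max\Big\{\mathcal T,\ \max_xh_{x,z}\Big\}\le\frac1\kappa\Big(\frac\kappa\varepsilon\Big)^{p}(2\rho)^{CN}.\tag{4.1}$$
*For a read–write circuit with $N\ge d$, one can take $p=d$.*

However the states are divided into two memory classes, one class does not contain $z$. That class is left within mean time (4.1).

The proof, in SI Sections S.2–S.4, rests on an alternative.

- If the fast reaction vectors span, a bounded number of errors supplies a reserve of every species. The fast reactions can then carry the system anywhere, with probability exponentially small in $N$ and free of $\varepsilon$.
- If they do not span, some linear functional cannot be increased by fast reactions. Errors that lower it are never undone on the fast scale. The system can therefore wait for them, and it descends to a smaller closed set of species.

**Corollary 4.1.** *Suppose the errors are complete and $\varepsilon\le1$. Suppose each rate constant, as a function of $\varepsilon$, is either bounded away from $0$ and $\infty$ or is $O(\varepsilon)$. Then there are $C$ and $p$ such that*
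$$\mathcal T\le C^N\varepsilon^{-p}\qquad\text{for all $N$ and $\varepsilon$}.$$
*In particular, the order of $\mathcal T$ in $1/\varepsilon$ is bounded in $N$, and $\limsup_{N}N^{-1}\log\mathcal T$ is bounded as $\varepsilon\to0$.*

*Proof.* The two kinds of rate constants form a splitting with bounded spread, and $\kappa$ is bounded. Apply (4.1). ∎

This covers every analytic perturbation of the rate constants in which all errors are present at first order.

For general rate constants, list in increasing order the number $\log\varepsilon$ and the numbers $\log\kappa_r$ with $\kappa_r\ge\varepsilon$. Let $g_2$ be the second largest difference between consecutive entries. Set $g_2=0$ if there are fewer than two differences.

**Corollary 4.2 (second gap law).** *For every network there are $C$ and $p$ such that, with complete errors, for all $N$, $\varepsilon$ and rate constants,*
$$\log(\kappa\mathcal T)\le p\log(\kappa/\varepsilon)+CN(1+g_2).$$

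*Proof.* Declare fast the reactions above the largest gap. If there is no gap, declare all reactions slow. The spread is at most $e^{|\mathscr R|g_2}$, and (4.1) applies. ∎

#### 4.1.2 Bounds that allow any number of time scales

**Theorem 4.2.** *For every network there are $C$ and $p$ such that the following hold for all $N$, $\varepsilon$ and rate constants.*

*(i) Let the error graph be any strongly connected graph. Suppose that $\mathscr S$ is spanned by a set $\mathscr F$ of reactions with $\kappa_r\ge\kappa/\rho$. Then $\mathcal T$ and all the passage times $h_{x,y}$ are bounded by the right side of (4.1), whatever the other rate constants are.*

*(ii) If $d=2$, then $\mathcal T\le\kappa^{-1}(\kappa/\varepsilon)^{2n}e^{CN}$.*

*(iii) If the errors are complete, then $\mathcal T\le\kappa^{-1}(\kappa/\varepsilon)^{\lceil N/2\rceil}e^{CN}$.*

By Farkas' lemma, (i) says that a network can correct errors only if its fastest reactions have a nontrivial conserved or monotone linear quantity. Part (ii) is a rigorous counterpart of Bialek's one-dimensional bound, with a constant that depends on the network.

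#### 4.1.3 Illustrative examples

For (2.2) with $\delta=O(\varepsilon)$, only joint erasure is fast. It cannot increase the number of marked nucleosomes. The proof of Theorem 4.1 lets errors remove the marks one at a time, and $z$ is the fully unmodified state. If instead $\delta$ is fixed, all three reactions are fast and Theorem 4.2(i) applies.

The exponent $p$ must depend on the network. Consider
$$k\mathrm A+\mathrm R\to(k+1)\mathrm A,\qquad k\mathrm R+\mathrm A\to(k+1)\mathrm R,$$
with $N\ge2k$. While there are fewer than $k$ minority molecules, only errors create them, and they are removed at a rate of order one. For this birth–death chain, reaching $k$ minority molecules from either pure state takes mean time of order $\varepsilon^{-k}$.

### 4.2 Error-correcting circuits

#### 4.2.1 Joint erasure with slow writing

Fix $m\ge1$. The network $\mathcal N_m$ has species $\mathrm S_{-m},\dots,\mathrm S_m$, where $\mathrm S_{-m}=\mathrm A$, $\mathrm S_0=\mathrm U$ and $\mathrm S_m=\mathrm R$. Its reactions are
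$$\begin{aligned}
&\mathrm R+\mathrm A\xrightarrow{\,1\,}2\mathrm U,\\
&\mathrm R+\mathrm S_{-j}\xrightarrow{\,1\,}\mathrm R+\mathrm U,&&\mathrm A+\mathrm S_{j}\xrightarrow{\,1\,}\mathrm A+\mathrm U&&(0<j<m),\\
&\mathrm R+\mathrm S_{j}\xrightarrow{\,\delta\,}\mathrm R+\mathrm S_{j+1},\quad&&\mathrm A+\mathrm S_{-j}\xrightarrow{\,\delta\,}\mathrm A+\mathrm S_{-j-1}\quad&&(0\le j<m).
\end{aligned}\tag{4.2}$$
Writing a mark takes $m$ slow steps, and the opposite mark resets unfinished work. For $m=1$ this is (2.2).

**Theorem 4.3.** *Consider $\mathcal N_m$ with complete errors. For $\gamma\in(0,1/4]$ put*
$$\theta=\min\Big\{m\log\frac{\gamma}{8e\delta},\ \frac12\log\frac{\gamma^3\delta}{32e\,m^2\varepsilon}\Big\},\qquad \Lambda=(1-3\gamma)\theta-1,$$
*and suppose $\theta\ge m$. Let $\tau$ be the first time that $X_{\mathrm R}-X_{\mathrm A}\le\gamma N$. If $X_{\mathrm R}(0)\ge(1-\gamma)N$, then for all $N\ge1$ and $t\ge0$,*
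$$\mathbb P(\tau\le t)\le(1+Nt)e^{-\Lambda N},\qquad \mathbb E\tau\ge\frac{e^{\Lambda N}-1}{N}.\tag{4.3}$$
*The same holds with $\mathrm A$ and $\mathrm R$ exchanged. If $\Lambda\ge3$, then $\mathcal T\ge e^{(\Lambda-4)N}$.*

The proof is in SI Section S.5.

#### 4.2.2 Sharpness and the optimal rate

Take $m=1$, $\gamma=1/6$ and $\varepsilon\le\delta\le1$. Then $g_2=\min\{\log(1/\delta),\log(\delta/\varepsilon)\}$ and $\Lambda\ge g_2/4-O(1)$. Once $g_2$ exceeds an absolute constant,
$$\log\mathcal T\ge Ng_2/5\qquad\text{for all }N.$$
Thus Corollary 4.2 has the right dependence on $g_2$, already for three species and bimolecular reactions.

Corollary 4.1 also fails as soon as errors enter at second order. In (2.2), take $\delta=s$ and $\varepsilon=s^2$, a quadratic perturbation in $s$. Since $\gamma$ can be arbitrarily small, (4.3) shows that both $h_{\mathsf a,\mathsf r}$ and $h_{\mathsf r,\mathsf a}$ have poles of order at least $N/2$ in $s$.

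Now consider networks with complete errors whose rate constants are bounded functions of $\varepsilon\le1$. Say that such a network *corrects errors at rate* $c>0$ if $\mathcal T\ge\varepsilon^{-cN}$ for all sufficiently small $\varepsilon$ and all sufficiently large $N$.

**Corollary 4.3.**

*(i) No network corrects errors at a rate $c>1/2$.*

*(ii) No network with two species, and no network with two time scales in the sense of Corollary 4.1, corrects errors at any positive rate.*

*(iii) For every $c<1/2$, some bimolecular network with three time scales corrects errors at rate $c$. For $c<1/3$, three species suffice.*

*Proof.* Parts (i) and (ii) follow from Theorem 4.2 and Corollary 4.1. For (iii), take $\mathcal N_m$ with $\delta=\varepsilon^{1/(2m+1)}$. Then
$$\theta=\frac{m}{2m+1}\log(1/\varepsilon)-O(1).$$
Choose $m$ and $\gamma$ with $(1-3\gamma)m/(2m+1)>c$, and apply Theorem 4.3. ∎

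## 5 Further Examples

### 5.1 The chromatin modification circuits

Consider the 1D, 2D, 3D and 4D circuits of [6], at a fixed ratio of $N$ to the reaction volume. Their errors need not be complete. However, the basal writing and erasure reactions form a strongly connected graph, and their constants are at least a multiple of $\varepsilon$.

The reactions whose constants do not vanish with $\varepsilon$ also connect all nucleosome states strongly, through writing and recruited erasure. Their reaction vectors therefore span. By Theorem 4.2(i), each of the four circuits satisfies
$$\max_{x,y}h_{x,y}\le C^N\varepsilon^{-p}$$
for all $N$ and all small $\varepsilon$. Adding further marks changes $C$ and $p$, but not the form of the bound, as long as both graphs remain strongly connected.

### 5.2 Exact solution of the histone modification circuit

For the 2D model, [6] gives the leading coefficients through the inverse of a matrix with about $N^2/2$ rows and evaluates them for $N=2$. For the rates (2.1) they have a closed form. Let $I_\sigma(s,t)$ be the regularized incomplete beta function, and put
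$$\sigma=\frac{\mu}{1+\mu},\qquad S=1+\alpha+\beta,\qquad Z=I_\sigma\big(\alpha N,(1+\beta)N\big)-I_\sigma\big((1+\alpha)N,\beta N\big).$$

**Theorem 5.1.** *For (2.1) with $N\ge2$, as $\varepsilon\to0$,*
$$h_{\mathsf a,\mathsf r}=\frac1{\varepsilon k_{\mathsf{ar}}}+O(1),\qquad h_{\mathsf r,\mathsf a}=\frac1{\varepsilon k_{\mathsf{ra}}}+O(1),$$
*where*
$$k_{\mathsf{ar}}=\frac NZ\,\frac{\sigma^{\alpha N}(1-\sigma)^{(1+\beta)N-1}\,\Gamma(SN-1)}{\Gamma(\alpha N)\,\Gamma((1+\beta)N)},\qquad 
k_{\mathsf{ra}}=\frac{\mu bN}Z\,\frac{\sigma^{(1+\alpha)N-1}(1-\sigma)^{\beta N}\,\Gamma(SN-1)}{\Gamma((1+\alpha)N)\,\Gamma(\beta N)}.$$
*The stationary distribution satisfies*
$$\lim_{\varepsilon\to0}\frac{\pi_{\mathsf a}}{\pi_{\mathsf r}}=b\mu^N\prod_{j=0}^{N-1}\frac{\beta N+j}{\alpha N+j}.$$
*Suppose further that $\alpha/S<\sigma<(1+\alpha)/S$. Then, as $N\to\infty$,*
$$1/k_{\mathsf{ar}}=\Theta(N^{-1/2}e^{c_{\mathsf a}N}),\qquad 1/k_{\mathsf{ra}}=\Theta(N^{-1/2}e^{c_{\mathsf r}N}),$$
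*where*
$$c_{\mathsf a}=S\cdot\mathrm{KL}\Big(\frac\alpha S\,\Big\|\,\sigma\Big),\qquad c_{\mathsf r}=S\cdot\mathrm{KL}\Big(\frac{1+\alpha}S\,\Big\|\,\sigma\Big),\qquad \min\{c_{\mathsf a},c_{\mathsf r}\}\le\log2 .$$
*Here $\mathrm{KL}$ is the relative entropy between Bernoulli distributions.*

The proof is in SI Section S.6. For $N=2$ the formulas agree with those of [6]. The circuit exhibits both factors of the bound $C^N\varepsilon^{-p}$.

None of these quantities depends on $\nu$. With catalytic erasure, slow writing does not improve the leading term. With joint erasure, it makes the exponent per molecule arbitrarily large.

## 6 Conclusion

In a well-mixed network with two time scales and complete errors, more molecules buy an exponential factor and more reliable molecules buy a fixed power. The two gains do not compound. Compounding requires a fast layer with a conserved or monotone quantity, repair that is much slower than this layer, and errors that are much slower than repair. These ingredients are also enough to approach the majority-vote limit.

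Several questions remain open. We have not optimized $C$ and $p$. We have not treated incomplete error graphs when the fast reactions do not span. We do not know whether a cooperative read–write circuit, with no joint erasure, can correct errors under some hierarchy of rates. Spatially structured contacts between nucleosomes lie outside our setting.

## Supplementary Information

Throughout, $C$ denotes a constant that depends only on the network and may change from line to line. There are finitely many choices of $\mathscr F$, of $F$ and of the error graph, so constants may be taken uniform over them.

### S.1 Two elementary lemmas

**Lemma S.1.** *Let $T,\omega>0$.*

*(a) If for all $x,y$ there is $z$ with $P_T(x,z)\ge\omega$ and $P_T(y,z)\ge\omega$, then $\mathcal T\le2T/\omega$.*

*(b) If $P_T(x,z)\ge\omega$ for all $x$, then $\max_xh_{x,z}\le T/\omega$.*

*Proof.* In (a), $\bar d(kT)\le(1-\omega)^k\le1/2$ for $k=\lceil1/\omega\rceil\le2/\omega$. In (b), the number of periods of length $T$ needed to find the chain at $z$ is dominated by a geometric variable of mean $1/\omega$. ∎

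**Lemma S.2.** *Suppose $y$ is obtained from $x$ by $\ell$ successive reactions or errors, whose rates at the moments of firing are $\lambda_1,\dots,\lambda_\ell$. If $\ell\le KN$ with $K\ge1$, then*
$$P_{1/\kappa}(x,y)\ge\frac{e^{-BN}}{\ell!}\prod_{i=1}^\ell\frac{\lambda_i}{\kappa}\ \ge\ e^{-BN}K^{-KN}\prod_{i=1}^\ell\frac{\lambda_i}{\kappa N}.$$

*Proof.* The total jump rate is at most $B\kappa N$. Integrating over the ordered jump times, the probability that exactly these jumps occur in $[0,1/\kappa]$ is at least the middle expression. For the second inequality use $N^\ell/\ell!\ge(N/\ell)^\ell\ge K^{-KN}$. ∎

We call $\frac12\sum_i|x_i-y_i|$ the *distance* between $x$ and $y$. Two states at distance $k$ are joined by at most $k(d-1)$ errors, each of rate at least $\varepsilon$. To see this, move one molecule at a time along the error graph.

### S.2 Crossing a spanned set

**Lemma S.3.** *Suppose $F$ is spanned and $\kappa_r\ge\kappa/\rho$ for $r\in\mathscr F$. There is a constant $q$ such that, for all $x,y\in\mathcal X_N$ supported on $F$,*
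$$P_{1/\kappa}(x,y)\ge(\varepsilon/\kappa)^q(2\rho)^{-CN}.$$

*Proof.* Let $f=|F|$. If $f=1$ then $x=y$, and Lemma S.2 applies with $\ell=0$. Assume $f\ge2$.

*Transfers.* A feasible linear system with integer data has a rational solution. Hence there are integers $D,L\ge1$ such that, for all $i\ne j$ in $F$, the vector $D(e_j-e_i)$ is a sum of at most $L$ vectors $\zeta_r$ with $r\in\mathscr F_F$. We call the firing of these reactions, in a fixed order, a *transfer* from $i$ to $j$.

Put $M=nL+n$. Suppose all coordinates in $F$ are at least $u\ge M$ when a transfer starts. Each reaction removes at most $n$ molecules. So every factor of every falling factorial in (3.1) is at least $u-M+1$ throughout the transfer. The transfer is therefore possible, and each of its steps satisfies
$$\frac{\lambda}{\kappa N}\ge\frac1\rho\Big(\frac{u-M+1}{N}\Big)^n.\tag{S.1}$$

*Balancing.* If $N<fM$, join $x$ to $y$ by errors alone and apply Lemma S.2. Otherwise choose $x^0$, supported on $F$ and within distance $fM$ of $x$, with all coordinates in $F$ at least $M$.

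Given $x^t$, let $i$ and $j$ index a largest and a smallest coordinate in $F$. If $x^t_i-x^t_j\ge2D$, put $x^{t+1}=x^t+D(e_j-e_i)$. Otherwise stop.

After a transfer, both changed coordinates exceed the old minimum by at least $D$. So the minimum never decreases, and it increases during any $f$ consecutive transfers. Thus
$$\min_{i\in F}x^t_i\ge M+\lfloor t/f\rfloor.\tag{S.2}$$
The minimum is at most $N/f$, so the procedure stops after $s\le N$ transfers. All coordinates of $x^s$ in $F$ are then within $2D$ of $N/f$.

Construct $y^0,\dots,y^{s'}$ from $y$ in the same way. The distance between $x^s$ and $y^{s'}$ is at most $2fD$.

*The path.* Follow
$$x\ \dashrightarrow\ x^0\to\dots\to x^s\ \dashrightarrow\ y^{s'}\to\dots\to y^0\ \dashrightarrow\ y,$$
where dashed arrows use errors and solid arrows are transfers. The step from $y^{t+1}$ to $y^t$ is the transfer in the opposite direction to the one that defined $y^{t+1}$.

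The path uses at most $q=2f(M+D)(d-1)$ errors, each with $\lambda/(\kappa N)\ge\varepsilon/(\kappa N)$. Note that $1+\lfloor t/f\rfloor\ge(t+1)/f$. By (S.1), (S.2) and (1.1), the product of $\lambda/(\kappa N)$ over the first group of transfers is at least
$$\prod_{t=0}^{s-1}\Big[\frac1\rho\Big(\frac{t+1}{fN}\Big)^n\Big]^L\ge\rho^{-LN}\Big(\frac{s!}{(fN)^s}\Big)^{nL}\ge\rho^{-LN}e^{-fnLN}.\tag{S.3}$$
The same bound holds for the second group. The path has at most $(2L+q)N$ steps, and $N^{-q}\ge e^{-qN}$. Lemma S.2 completes the proof. ∎

**Lemma S.4.** *In Lemma S.3, suppose that the network is a read–write circuit, the errors are complete and $N\ge d$. Let $z\in\mathcal X_N$ be supported on $F$, with coordinates in $F$ differing by at most one. Then, for all $x$ supported on $F$,*
$$P_{1/\kappa}(x,z)\ge(\varepsilon/\kappa)^{d-1}(2\rho)^{-CN}.$$

*Proof.* The reactions of $\mathscr F_F$ define a directed graph on $F$, with an edge $i\to j$ when $\zeta_r=e_j-e_i$. It is strongly connected. Otherwise some nonempty proper subset would have no outgoing edge. Its total count could then never decrease, and $F$ would not be spanned.

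Use at most $f-1$ errors to make all coordinates in $F$ positive. Then move molecules one at a time, each along at most $f-1$ edges. Take each molecule from a species with $x_i>z_i$, and bring it to the least abundant species $j$ among those with $x_j<z_j$. After at most $N$ moves the state is $z$.

Number the moves $t=0,1,\dots$. At move $t$ the receiving species has count $u\ge1+\lfloor t/f\rfloor$. Every species of $F$ has at least $u$ molecules besides the moving one, because $z_i\ge z_j-1\ge u$ for all $i\in F$. Each step therefore has $\lambda/(\kappa N)\ge\rho^{-1}(u/N)^2$. Conclude as in (S.3). ∎

### S.3 Descending to a smaller closed set

**Lemma S.5.** *Suppose the errors are complete and (3.2) holds. If $F$ is closed but not spanned, there is a closed set $F'\subsetneq F$ such that, for all $x$ supported on $F$,*
$$\mathbb P_x\big(X(1/(\rho\varepsilon))\text{ is supported on }F'\big)\ge(2\rho)^{-CN}.$$

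*Proof.* The vectors $e_j-e_i$, with $i,j\in F$, generate $H_F$ as a cone. One of them therefore lies outside the cone generated by the $\zeta_r$, $r\in\mathscr F_F$. Farkas' lemma gives a nonconstant integer vector $w=(w_i)_{i\in F}$ with
$$w\cdot\zeta_r\le0\qquad(r\in\mathscr F_F).$$
Adding a constant to $w$ does not change these products, so assume $\min_iw_i=0$. Let $W=\max_iw_i$ and $F'=\{i\in F:w_i=0\}$, and fix $i_0\in F'$.

The set $F'$ is closed. Indeed, if the reactants of a fast reaction lie in $F'$, its products lie in $F$ and $w\cdot y_r'\le w\cdot y_r=0$.

*Construction of the chain.* Slow reactions and errors have total rate at most $B\rho\varepsilon N$. Let *attempts* occur at the points of an independent Poisson process of rate $\lambda_*=2B\rho\varepsilon N$. At an attempt, each slow reaction or error fires with probability equal to its current rate divided by $\lambda_*$. With the remaining probability, which is at least $1/2$, nothing happens.

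Between attempts only fast reactions occur. They keep the support inside $F$ and do not increase $w\cdot X$.

*The descent.* Put $K=WN$, so that $w\cdot x\le K$. The probability of exactly $K$ attempts in $[0,1/(\rho\varepsilon)]$ is $e^{-2BN}(2BN)^K/K!$. Condition on this event and on the times of the attempts.

Suppose that $j\ge1$ attempts remain and that, just before the next one, $X$ is supported on $F$ with $w\cdot X\le j$. We claim that, with conditional probability at least $j/(2B\rho K)$, the state after the attempt is supported on $F$ and has $w\cdot X\le j-1$.

- If $w\cdot X\le j-1$ already, it suffices that nothing happens. This has probability at least $1/2\ge j/(2B\rho K)$.
- If $w\cdot X=j$, at least $j/W$ molecules lie outside $F'$. It suffices that an error turns one of them into $i_0$. This has probability at least $\varepsilon j/(W\lambda_*)=j/(2B\rho K)$.

Apply the claim for $j=K,\dots,1$. The probability that $X$ is supported on $F$ with $w\cdot X=0$ at time $1/(\rho\varepsilon)$ is at least
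$$e^{-2BN}\frac{(2BN)^K}{K!}\cdot\frac{K!}{(2B\rho K)^K}=e^{-2BN}(\rho W)^{-WN}.\qquad∎$$

### S.4 Proofs of Theorems 4.1 and 4.2

**Proof of Theorem 4.1.** The set $\mathscr S$ is closed. Apply Lemma S.5 repeatedly. After $k\le d-1$ applications we reach a spanned set $F$. Fix $z\in\mathcal X_N$ supported on $F$, and put
$$T=\frac{k}{\rho\varepsilon}+\frac1\kappa\le\frac d\varepsilon.$$
By the Markov property and Lemmas S.5 and S.3,
$$P_T(x,z)\ge(\varepsilon/\kappa)^q(2\rho)^{-CN}\qquad\text{for all }x\in\mathcal X_N.$$
Lemma S.1 gives (4.1) with $p=q+1$. For a read–write circuit, use Lemma S.4 in place of Lemma S.3. ∎

**Proof of Theorem 4.2.** (i) Apply Lemma S.3 with $F=\mathscr S$, and then Lemma S.1.

(ii) With two species the errors are complete. Choose a reaction or error whose rate constant is $\kappa$. By symmetry, assume that it increases $x_1$. We construct a path from any state to $(N,0)$ with at most $2n$ other errors.

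If $N<2n$, use errors alone. Otherwise use at most $n$ errors to obtain $x_1\ge n$. Fire the chosen reaction as long as $x_2\ge n$, say $k\le N$ times, and finish with fewer than $n$ errors.

At the $t$-th firing, $x_1\ge n+t-1$ and $x_2\ge n+k-t$. Hence
$$\frac{\lambda}{\kappa N}\ge\Big(\frac tN\Big)^n\Big(\frac{k-t+1}{N}\Big)^n.$$
By (1.1), the product over $t$ is at least $e^{-2nN}$. Now apply Lemmas S.2 and S.1.

(iii) Any two states $x,y$ are at distance at most $N$. So some state $z$ is within distance $\lceil N/2\rceil$ of both.

Go from $x$ to $z$ by $\ell\le\lceil N/2\rceil$ errors, removing $a_i=(x_i-z_i)^+$ molecules from species $i$. The product of the rates is at least $\varepsilon^\ell\prod_ia_i!$, and $\ell!/\prod_ia_i!\le d^\ell$. The first inequality of Lemma S.2 gives
$$P_{1/\kappa}(x,z)\ge e^{-BN}d^{-N}(\varepsilon/\kappa)^{\lceil N/2\rceil}.$$
The same holds for $y$, and Lemma S.1(a) applies. ∎

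### S.5 Proof of Theorem 4.3

The hypothesis $\theta\ge m$ implies $\delta<1$. Put $\eta=\gamma/(8m)$. The definition of $\theta$ gives
$$\delta e^{\theta/m+1}\le\gamma/8,\qquad 2m\varepsilon e^{2\theta+1}\le\delta\gamma^2\eta/2.\tag{S.4}$$
Give the species $\mathrm S_j$ the weight $v_j$, where
$$v_m=0,\qquad v_j=\theta-j\eta\ \ (0\le j<m),\qquad v_{-j}=\theta+j\theta/m\ \ (0<j<m),\qquad v_{-m}=2\theta+1.$$
Let $\varphi(x)=e^{v\cdot x}$ and $\xi=x/N$, and let $Q$ be the generator.

A reaction of rate $\lambda$ that changes $v\cdot x$ by $\Delta$ contributes $(\lambda/N)(e^\Delta-1)$ to $Q\varphi/(N\varphi)$. For $\xi_{\mathrm R}\ge\gamma$, the contributions are bounded as follows. The last two rows use (S.4).

| Reactions | Change $\Delta$ | Total contribution is at most |
|---|---|---|
| $\mathrm R+\mathrm A\to2\mathrm U$ | $-1$ | $-\frac\gamma2\xi_{\mathrm A}$ |
| $\mathrm R$ resets $\mathrm S_{-j}$ | $\le-1$ | $-\frac\gamma2\sum_{0<j<m}\xi_{-j}$ |
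| $\mathrm A$ resets $\mathrm S_j$ | $\le\gamma/8$ | $\frac\gamma4\xi_{\mathrm A}$ |
| $\mathrm R$ writes | $\le-\eta$ | $-\frac{\delta\gamma\eta}2\sum_{0\le j<m}\xi_j$ |
| $\mathrm A$ writes | $\le\theta/m+1$ | $\frac\gamma8\xi_{\mathrm A}$ |
| errors, of total rate $2m\varepsilon N$ | $\le2\theta+1$ | $\frac{\delta\gamma^2\eta}2$ |

The terms in $\xi_{\mathrm A}$ sum to $-\gamma\xi_{\mathrm A}/8$, and $\delta\gamma\eta/2\le\gamma/8$. Therefore
$$\frac{Q\varphi}{N\varphi}\le\frac{\delta\gamma\eta}{2}\big(\gamma-(1-\xi_{\mathrm R})\big)\qquad\text{whenever }\xi_{\mathrm R}\ge\gamma.$$
The right side is nonpositive if $1-\xi_{\mathrm R}\ge\gamma$. If $1-\xi_{\mathrm R}\le\gamma$, it is at most $1$, and
$$\varphi\le\Phi:=e^{(2\theta+1)\gamma N}.$$
Before time $\tau$ we have $\xi_{\mathrm R}>\gamma$, so $Q\varphi\le N\Phi$. Also $\varphi(X(0))\le\Phi$. Dynkin's formula gives
$$\mathbb E\,\varphi(X(t\wedge\tau))\le\Phi\,\big(1+N\,\mathbb E(t\wedge\tau)\big).\tag{S.5}$$

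Every species other than $\mathrm R$ has weight at least $\theta-1\ge0$, and $\mathrm A$ has weight at least $2(\theta-1)$. At time $\tau$, therefore,
$$v\cdot X\ge(\theta-1)(N-X_{\mathrm R}+X_{\mathrm A})\ge(\theta-1)(1-\gamma)N.$$
Since $(\theta-1)(1-\gamma)-(2\theta+1)\gamma=\Lambda$, this says that $\varphi(X(\tau))\ge\Phi e^{\Lambda N}$. The first bound in (4.3) now follows from (S.5). The second follows on letting $t\to\infty$, because $\tau$ is finite almost surely. The network is symmetric in $\mathrm A$ and $\mathrm R$.

Finally, let $\Lambda\ge3$ and $t=e^{(\Lambda-4)N}$. Then
$$(1+Nt)e^{-\Lambda N}\le e^{-3}+e^{-4}<1/4.$$
So the event $\{X_{\mathrm R}(t)>X_{\mathrm A}(t)\}$ has probability above $3/4$ from $\mathsf r$ and below $1/4$ from $\mathsf a$. Hence $\bar d(t)>1/2$. Since $\bar d$ is nonincreasing, $\mathcal T\ge t$. ∎

### S.6 Proof of Theorem 5.1

We use the following facts from [6, Theorems 4.2 and 4.3, Sections 4.1.2 and 4.2.3]. At $\varepsilon=0$, the states $\mathsf a=(0,N)$ and $\mathsf r=(N,0)$ are absorbing and all other states are transient. Let $\psi(x)$ be the probability that this chain, started at $x$, is absorbed at $\mathsf r$. Then the two expansions in the theorem hold, and $\pi_{\mathsf a}/\pi_{\mathsf r}\to k_{\mathsf{ra}}/k_{\mathsf{ar}}$, with
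$$k_{\mathsf{ar}}=N\,\psi(0,N-1),\qquad k_{\mathsf{ra}}=\mu bN\,\big(1-\psi(N-1,0)\big).\tag{S.6}$$
It remains to compute $\psi$.

Write $I=I_\sigma$. The standard recurrences [17, (8.17.20) and (8.17.21)] state that, for $s,t>0$,
$$I(s,t)-I(s+1,t)=\frac{\sigma^s(1-\sigma)^t\,\Gamma(s+t)}{\Gamma(s+1)\Gamma(t)},\qquad I(s,t+1)-I(s,t)=\frac{\sigma^s(1-\sigma)^t\,\Gamma(s+t)}{\Gamma(s)\Gamma(t+1)}.\tag{S.7}$$
Since $\sigma/(1-\sigma)=\mu$, they imply
$$s\,[I(s+1,t)-I(s,t)]+t\,[I(s,t+1)-I(s,t)]=0,\tag{S.8}$$
$$\mu\,[I(s-1,t)-I(s,t)]+[I(s,t-1)-I(s,t)]=0\qquad(s,t>1).\tag{S.9}$$

Let $g(x)=I(x_1+\alpha N,\,x_2+\beta N)$, and apply the generator of (2.1) at $\varepsilon=0$ to $g$. The writing terms equal $u/N$ times the left side of (S.8). The erasure terms equal $\nu x_1x_2/N$ times the left side of (S.9), and they are absent if $x_1x_2=0$.

So $g$ is harmonic. Also $g(\mathsf a)-g(\mathsf r)=Z$, which is positive by (S.7). Optional stopping gives
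$$\psi(x)=\frac{g(\mathsf a)-g(x)}{Z}.$$
Substituting this and (S.7) into (S.6) yields the formulas for $k_{\mathsf{ar}}$ and $k_{\mathsf{ra}}$. Their quotient is the stated product.

Now let $\alpha/S<\sigma<(1+\alpha)/S$. The two beta distributions in the definition of $Z$ concentrate at $\alpha/S$ and $(1+\alpha)/S$, so $Z\to1$. Stirling's formula gives
$$\frac{\sigma^{\alpha N}(1-\sigma)^{(1+\beta)N}\,\Gamma(SN)}{\Gamma(\alpha N)\Gamma((1+\beta)N)}=\Theta\big(N^{1/2}e^{-c_{\mathsf a}N}\big).$$
Together with $\Gamma(SN)=(SN-1)\Gamma(SN-1)$, this proves the estimate for $k_{\mathsf{ar}}$. The estimate for $k_{\mathsf{ra}}$ is obtained in the same way.

Finally, $c_{\mathsf a}$ is increasing in $\sigma$ on the given range. If $\sigma\le(\alpha+\frac12)/S$, then
$$c_{\mathsf a}\le\alpha\log\frac{\alpha}{\alpha+\frac12}+(1+\beta)\log\frac{1+\beta}{\frac12+\beta}\le\log2.$$
Here the first term is negative, and the second is at most $\log2$ by the log-sum inequality. If $\sigma\ge(\alpha+\frac12)/S$, the symmetric argument gives $c_{\mathsf r}\le\log2$. ∎

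## References

1. A. Agazzi, L. Andreis, R. Patterson, D. R. M. Renger. Large deviations for Markov jump processes with uniformly diminishing rates. *Stochastic Process. Appl.* 152 (2022).
2. A. Agazzi, A. Dembo, J.-P. Eckmann. Large deviations theory for Markov jump models of chemical reaction networks. *Ann. Appl. Probab.* 28 (2018).
3. D. Alistarh, B. Dudek, A. Kosowski, D. Soloveichik, P. Uznański. Robust detection in leak-prone population protocols. arXiv:1706.09937 (2017).
4. D. Angluin, J. Aspnes, D. Eisenstat. A simple population protocol for fast robust approximate majority. *Distrib. Comput.* 21 (2008).
5. W. Bialek. Stability and noise in biochemical switches. *Adv. Neural Inf. Process. Syst.* 13 (2000); arXiv:cond-mat/0005235.
6. S. Bruno, F. A. Campos, Y. Fu, D. Del Vecchio, R. J. Williams. Analysis of singularly perturbed stochastic chemical reaction networks motivated by applications to epigenetic cell memory. arXiv:2405.10184 (2024).
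7. S. Bruno, R. J. Williams, D. Del Vecchio. Epigenetic cell memory: the gene's inner chromatin modification circuit. *PLoS Comput. Biol.* 18 (2022).
8. D.-J. Cho, M. Függer, C. Hopper, M. Kushwaha, T. Nowak, Q. Soubeyran. Distributed computation with continual population growth. *Distrib. Comput.* 35 (2022).
9. A. Condon, M. Hajiaghayi, D. Kirkpatrick, J. Maňuch. Approximate majority analyses using tri-molecular chemical reaction networks. *Nat. Comput.* 19 (2020).
10. I. B. Dodd, M. A. Micheelsen, K. Sneppen, G. Thon. Theoretical analysis of epigenetic cell memory by nucleosome modification. *Cell* 129 (2007).
11. M. Draief, M. Vojnović. Convergence speed of binary interval consensus. *SIAM J. Control Optim.* 50 (2012).
12. P. Gács. Reliable cellular automata with self-organization. *J. Stat. Phys.* 103 (2001).
13. R. Hassin, M. Haviv. Mean passage times and nearly uncoupled Markov chains. *SIAM J. Discrete Math.* 5 (1992).
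14. J. J. Hopfield. Kinetic proofreading. *Proc. Natl. Acad. Sci. USA* 71 (1974).
15. M. A. Micheelsen, N. Mitarai, K. Sneppen, I. B. Dodd. Theory for stability and regulation of epigenetic landscapes. arXiv:1002.1600 (2010).
16. T. Murata. Petri nets: properties, analysis and applications. *Proc. IEEE* 77 (1989).
17. *NIST Digital Library of Mathematical Functions*, Section 8.17.
18. S. Peng, C. Deng, Y. Zou, R. Li. Commitment depth and the lifetime of nearly irreversible decisions in stochastic reaction networks. arXiv:2612.00935 (2026).
19. E. Perron, D. Vasudevan, M. Vojnović. Using three states for binary consensus on complete graphs. *IEEE INFOCOM* (2009).
20. K. Tanabe. Thermodynamic limits of information storage under persistent noise. arXiv:2611.35518 (2026).
21. A. L. Toom. Stable and attractive trajectories in multicomponent systems. In *Multicomponent Random Systems*, Dekker (1980).
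22. P. B. Warren, P. R. ten Wolde. Chemical models of genetic toggle switches. *J. Phys. Chem. B* 109 (2005).
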